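# Veronese webs on a torus: integrability without recurrence

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Veronese web on a 3-manifold is a family of foliations $\mathcal F_\lambda$, $\lambda\in\mathbb RP^1$, whose conormals trace a conic at every point. Gelfand and Zakharevich [GZ] found these webs inside finite-dimensional bi-Hamiltonian systems. Dunajski and Kryński [DK] identified them with the Lorentzian Einstein–Weyl structures of hyper-CR type. By Zakharevich [Z], they are described locally by the dispersionless Hirota equation
$$
(\lambda_2-\lambda_3)f_{x_1}f_{x_2x_3}+(\lambda_3-\lambda_1)f_{x_2}f_{x_3x_1}+(\lambda_1-\lambda_2)f_{x_3}f_{x_1x_2}=0. \tag{1}
$$
Kruglikov and Panasyuk [KP] included (1) in a family of Bäcklund equivalent equations. They proposed to use such webs to connect finite-dimensional integrable systems with dispersionless integrable PDEs.

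The word "integrable" has different meanings on the two sides. For (1) it means that there is a Lax pair of vector fields. For a finite-dimensional system it describes the motion, which is quasi-periodic on compact regular level sets. For the KdV equation the two meanings agree, since spatially periodic solutions are almost periodic in time [MT]. Whether they agree for an equation like (1) does not seem to have been known. The rigorous theory concerns local analytic solutions [Z] or data decaying in the plane. In the latter setting, the inverse scattering transform of Manakov and Santini [MS] was justified for the hyper-CR (Pavlov) equation for small data [GSW], and for large data on a short time interval [W].

We show that for (1) the two meanings disagree, and we identify the obstruction. Consider smooth Cauchy data of arbitrary size on a two-torus, and let $q(t)$ be the vector of logarithms of the ratios $|f_{x_i}/f_{x_j}|$ at time $t$. This vector determines the web. Every solution is global (Theorem 3.2), and $e^{|q(t)|}$ stays bounded in $L^1$.

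Between consecutive hyperbolic closed leaves of $\mathcal F_\lambda$ there is a conserved circle diffeomorphism, the Mather invariant. Call a datum *reflectionless* if all these diffeomorphisms are rotations. Such data form a closed nowhere dense set (Proposition 4.3). Our main result, Theorem 7.2, is that **every other datum satisfies**
$$
\|q(t)\|_{H^2}\ge c\,|t|\quad\text{for all large }|t|.
$$
Moreover, every smooth uniform limit of a solution as $|t|\to\infty$ is reflectionless (Theorem 7.4). Thus an open dense set of solutions of this reversible integrable equation creates arbitrarily small scales and never recurs, even in the uniform norm.

The existence of unbounded Sobolev orbits on tori is a problem raised by Bourgain [Bo]. Known results for other equations include particular orbits of the cubic Schrödinger equation [Ch], and residual sets of data for the Szegő [GG] and Euler [AS] equations. Here the set is open, dense and explicit, and the bound holds at all large times. Hyperbolic closed orbits are known to create small scales for linear waves [CS]. Theorem 7.4 is an analogue of Remling's theorem on Jacobi matrices [R].

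The proof writes a conserved reflection coefficient as the integral of the web curvature against a Lax eigenfunction. Harnack's inequality in the complex parameter $\lambda$ shows that averages of this eigenfunction over real $\lambda$ decay like $1/t$, so the curvature has to grow. The eigenfunction is described by a welding construction taken from the theory of complex rotation numbers [BG, G].

The reflectionless set contains quasi-periodic solutions with any number of phases (Section 8). We do not prove that all reflectionless solutions are almost periodic, nor that the linear rate is optimal.

## 2. The Hirota equation on a torus

Let $\lambda_1<\lambda_2<\lambda_3$ and $\ell_i(\lambda)=\prod_{j\ne i}\frac{\lambda-\lambda_j}{\lambda_i-\lambda_j}$. For a function $f$ put
$$
p_i=f_{x_i}\prod_{j\ne i}(\lambda_i-\lambda_j),\qquad \alpha^\lambda=\sum_i\ell_i(\lambda)\,p_i\,dx_i .
$$
Equation (1) says that $\alpha^\lambda\wedge d\alpha^\lambda=0$ for all $\lambda$. If no $p_i$ vanishes, $\alpha^\lambda$ defines a Veronese web with $\mathcal F_{\lambda_i}=\{x_i=\mathrm{const}\}$ and $\mathcal F_\infty=\{f=\mathrm{const}\}$, see [KP, §3]. As (1) is invariant under $x_i\mapsto-x_i$, we always assume $p_i>0$. The three coefficients of the second derivatives in (1) then have the same sign, so the equation is strictly hyperbolic with time
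$$
t=x_1+x_2+x_3 .
$$
Fix a lattice $\Gamma$ in the plane $\{t=0\}$, and let $\Sigma_t$ be the quotient of the plane at time $t$ by $\Gamma$. These flat tori are identified by translations.

**2.1. Definition.** A solution is *periodic* if $df$ is $\Gamma$-invariant. A *Cauchy datum* is a triple of positive smooth functions $p_i$ on $\Sigma_0$ for which the $\lambda^2$-coefficient of $\alpha^\lambda$ restricts to a closed form on $\Sigma_0$. Data carry the $C^\infty$ topology. We put
$$
q=(q_1,q_2)=\bigl(\log(p_1/p_3),\ \log(p_2/p_3)\bigr),\qquad |q|=\max|q_i|.
$$

By the standard local theory [H, §6.4], a datum determines a periodic solution for small $|t|$, unique up to an additive constant.

Let $\mathbb H$ be the upper half-plane and $\overline{\mathbb H}$ its closure in $\mathbb CP^1$. Near $\lambda=\infty$ we tacitly use the parameter $-1/\lambda$, and divide $\alpha^\lambda$ and the first integrals of Section 3 by $\lambda^2$. A dot denotes $\partial_\lambda$. Positive constants $c,C$ may depend on the datum but not on $t$. References (Q1)–(Q3) are to the Appendix.

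For $\lambda\in\overline{\mathbb H}$ let $Y^\lambda$ be the multiple of $\sum_i|\lambda-\lambda_i|^2p_i^{-1}\partial_{x_i}$ with $dt(Y^\lambda)=1$. By Lagrange interpolation,
$$
\alpha^\mu(Y^\lambda)=\rho\cdot(\mu-\lambda)(\mu-\bar\lambda),\qquad \rho=\rho(x,\lambda)>0. \tag{2}
$$
Let $\pi^\lambda x$ be the point where the trajectory of $Y^\lambda$ through $x$ meets $\{t=0\}$.

For real $\lambda$ the form $\alpha^\lambda\wedge\dot\alpha^\lambda$ has kernel $Y^\lambda$, and we orient $\Sigma_t$ by it. Thus $\mathcal F_\lambda$ traces a co-oriented foliation on $\Sigma_t$, denoted by the same symbol, whose direction turns monotonically with $\lambda$. Similarly, for $\lambda\in\mathbb H$ the form $\alpha^\lambda$ is the $(1,0)$-form of a complex structure on $\Sigma_t$.

**2.2. Lemma.** *For real $\lambda$ the form $(\pi^\lambda)^*\alpha^\lambda$ is a positive multiple of $\alpha^\lambda$. If $w(y,\lambda)$ is smooth on $\{t=0\}\times\mathbb H$, holomorphic in $\lambda$, and $d_yw$ is proportional to $\alpha^\lambda$, then $w(\pi^\lambda x,\lambda)$ has the same properties in the variables $(x,\lambda)$.*

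*Proof.* The flow of a field tangent to a foliation preserves it, which gives the first claim. On $(x,\lambda)$-space the forms $\alpha^\lambda$ and $d\lambda$ generate a differential ideal, and both vanish on $Y^\lambda$. Hence the flow of $Y^\lambda$ preserves this ideal. The conditions on $w$ say that $dw$ belongs to it. □

**2.3. Lemma.** *For a periodic solution, $\int_{\Sigma_t}p_j/p_i\le C$ for all $i,j$. In particular $\|q(t)\|_{L^2}\le C$.*

*Furthermore, let $n$ be a linear function on $\mathbb R^3$ not proportional to $t$. For every $t>0$ there are points $x',x''$ at time $t$ and real $\lambda',\lambda''$ such that*
$$
n(x'-\pi^{\lambda'}x')-n(x''-\pi^{\lambda''}x'')\ge ct .
$$

*Proof.* The field
$$
V_i=\sum_j(\lambda_i-\lambda_j)^2\frac{p_1p_2p_3}{p_i^2p_j}\,\partial_{x_j}
$$
is a positive multiple of $Y^{\lambda_i}$. Its divergence is a constant times $f_{x_i}^{-2}$ times the left side of (1). So its flux through $\Sigma_t$ is conserved, which bounds the integrals of all ratios $p_j/p_i$ from above. By Cauchy–Schwarz they are bounded from below as well.

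The flow of $Y^{\lambda_i}$ preserves the flux measure of $V_i$. With respect to this measure, its mean displacement over $[0,t]$ is $t\,(a_{i1},a_{i2},a_{i3})$, where $a_{ii}=0$, $\sum_ja_{ij}=1$, and $a_{ij}\ge c$ for $i\neq j$. Hence $\det(a_{ij})\ge2c^3$. The three rows therefore span a uniformly nondegenerate triangle in $\{t=1\}$, and the values of $n$ at two of them differ by at least a fixed positive constant. □

## 3. Global solutions

The argument of this section is a real, global variant of Zakharevich's reduction of (1) to a nonlinear Riemann problem and to an ODE in a function space [Z]. Compare also the direct scattering problem in [GSW].

Let $p_i$ be any positive smooth functions on the plane $\{t=0\}$ that are constant outside a compact set. There $\alpha^\lambda=dL^\lambda$ with $L^\lambda$ linear. For real $\lambda$ take a large square $Q=\{|L^\lambda|\le R,\ |\dot L^\lambda|\le R\}$. By Poincaré–Bendixson, every leaf meeting $Q$ crosses it from $\dot L^\lambda=-R$ to $\dot L^\lambda=R$. So there are first integrals $\psi^\pm(y,\lambda)$ equal to $L^\lambda$ where $\pm\dot L^\lambda\ge R$. Write $\psi=\psi^-$.

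For $\lambda\in\mathbb H$ let $w(\cdot,\lambda)$ be the map of the plane onto $\mathbb C$ which is conformal for $\alpha^\lambda$ and equals $L^\lambda+o(1)$ at infinity. It is holomorphic in $\lambda$ by (Q1).

**3.1. Lemma.** *The function $w$ extends continuously to $\lambda\in\overline{\mathbb H}$, with boundary values $W(\lambda,\psi(y,\lambda))$. Here $W$ is smooth, $W_\psi\ne0$, and $W_\psi\to1$ as $\psi\to\infty$.*

*Proof.* Let $\mu$ be real. We have $\psi^+=\sigma(\psi^-)$ for a compactly supported diffeomorphism $\sigma$ of $\mathbb R$. Weld the two half-planes by $\sigma$, and let $W^\pm(z)=z+o(1)$ be the two halves of the uniformizing map. By (Q3), the function $W=W^-|_{\mathbb R}$ has the stated properties.

Choose a function $\eta$ with positive derivative along the leaves of $\mathcal F_\mu$ and equal to $\dot L^\mu$ outside $Q$. Define a homeomorphism of the plane onto $\mathbb C$ by
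$$
g_\varepsilon=W^\pm(\psi^\pm+i\varepsilon\eta)\quad\text{on }\{\pm\eta\ge0\}.
$$
On $Q$, the conformal structures given by $g_\varepsilon$ and by $\alpha^{\mu+i\varepsilon}$ are both uniformly equivalent to $(\alpha^\mu)^2+\varepsilon^2(\dot\alpha^\mu)^2$. Outside $Q$ they differ by $O(\varepsilon)$, and $g_\varepsilon(Q)$ shrinks to an arc. By (Q2),
$$
w(g_\varepsilon^{-1}z,\mu+i\varepsilon)=a_\varepsilon(z+o(1))+b_\varepsilon
$$
locally uniformly in $z$.

On a large circle $|L^{\mu+i\varepsilon}|=\mathrm{const}$ we have $g_\varepsilon=W^\pm(L^{\mu+i\varepsilon})+O(\varepsilon)$. Comparing Laurent coefficients gives $a_\varepsilon\to1$ and $b_\varepsilon\to0$. Finally $g_\varepsilon(y)\to W(\mu,\psi(y,\mu))$. All estimates are locally uniform in $\mu$ and $y$. □

**3.2. Theorem.** *Every Cauchy datum defines a smooth periodic solution of (1) on all of $\mathbb R^3$, with $p_i>0$.*

*Proof.* By the symmetry $f(x)\mapsto-f(-x)$ it suffices to consider $t>0$. Suppose the solution exists for $0\le t<T<\infty$. Put $\Omega=\{0\le t<T,\ x_1,x_2,x_3<R\}$, with $R$ so large that $\Omega$ covers each $\Sigma_t$. This convex set is invariant under the backward flows of all $Y^\lambda$, down to $t=0$.

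Make the $p_i$ constant far from the base of $\Omega$, without changing them near it, and apply Lemma 3.1. For $x\in\Omega$ put $w(x,\lambda)=w(\pi^\lambda x,\lambda)$ and $\psi(x,\lambda)=\psi(\pi^\lambda x,\lambda)$. By Lemma 2.2, $w$ is holomorphic in $\lambda$. Its boundary values are smooth, so it is smooth on $\Omega\times\overline{\mathbb H}$.

Write $d_xw=\mathcal E\alpha^\lambda$ and $d_x\psi=E\alpha^\lambda$. The function $\mathcal E$ is holomorphic in $\lambda$ and has no zeros. On the boundary $\mathcal E=W_\psi E$ with $E>0$. Let $\mathcal H$ be the conjugation operator on $\mathbb RP^1$, which recovers the real part of a holomorphic function from its imaginary part, up to a constant. Applying it to $\log\mathcal E$, we find that $E(x,\cdot)$ is a constant multiple of
$$
N=|W_\psi|^{-1}\exp(\mathcal H\arg W_\psi),\qquad W_\psi=W_\psi(\lambda,\psi(x,\lambda)).
$$
At $\lambda_i$ we have $\psi(x,\lambda_i)=g_i(x_i)$, where $g_i$ is determined by the datum and $g_i'\ge c$. Thus $p_iE(x,\lambda_i)=g_i'(x_i)$, and
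$$
\partial_{x_i}\psi(x,\lambda)=\ell_i(\lambda)\,g_i'(x_i)\frac{N(\lambda)}{N(\lambda_i)},\qquad
\frac{p_i}{p_j}=\frac{g_i'(x_i)N(\lambda_j)}{g_j'(x_j)N(\lambda_i)}. \tag{3}
$$

By (2), the derivative of $\psi(x,\mu)$ along $Y^\lambda$ has a double zero at $\mu=\lambda$. So both $\psi(x,\lambda)$ and $\dot\psi(x,\lambda)$ are constant along $Y^\lambda$, and $\psi(x,\cdot)$ is bounded in $C^1(\mathbb RP^1)$ uniformly on $\Omega$.

The operator $\mathcal H$ is bounded on the Hölder spaces $C^s$ for non-integer $s>0$. Hence $N^{\pm1}$ are bounded, and the usual composition estimates give $\|N\|_{C^s}\le C_s(1+\|\psi(x,\cdot)\|_{C^s})$. Gronwall's inequality applied to (3) bounds $\psi(x,\cdot)$ in every $C^s$. Differentiating (3) then bounds all its $x$-derivatives.

Consequently all derivatives of $q$ are bounded on $\Omega$, and $Y^\infty$ extends smoothly to $t=T$. So does $f=f\circ\pi^\infty$, with $df\ne0$ and hence with $p_i>0$. The local theory continues the solution beyond $T$. □

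## 4. Closed leaves and Mather invariants

The points $\lambda_i$ cut $\mathbb RP^1$ into three arcs. We write formulas for the arc $(\lambda_1,\lambda_2)$, where $\ell_1,\ell_2>0>\ell_3$. The other arcs differ by a permutation of the indices. In the coordinates $y_1=x_1$, $y_2=x_2$ on $\Sigma_t$, the foliation $\mathcal F_\lambda$ is
$$
dy_1+e^{h}dy_2=0,\qquad e^h=\frac{\ell_2e^{q_2}-\ell_3}{\ell_1e^{q_1}-\ell_3}. \tag{4}
$$
Its leaves are graphs of decreasing functions. As $\lambda$ runs over the arc, $h$ increases from $-\infty$ to $+\infty$, uniformly on $\Sigma_t$ and with $\dot h>0$.

Let $n$ be a linear function on $\mathbb R^3$ with $n(\Gamma)=\mathbb Z$. Choose a basis $\gamma,\delta$ of $\Gamma$ with $n(\gamma)=0$ and $n(\delta)=1$. Let $\hat\Sigma_t$ be the cylinder covering $\Sigma_t$ with fundamental group $\mathbb Z\gamma$.

We say that $\mu\in\mathbb RP^1$ has *type $n$* if $\mathcal F_\mu$ has a closed leaf on $\hat\Sigma_t$, co-oriented towards the end $n\to+\infty$. Such a leaf is a monotone graph or a straight line. Therefore the oscillation of $n$ on it is bounded in terms of $n$ and $\Gamma$ alone.

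We call $\mu$ *hyperbolic* if $\mathcal F_\mu$ has closed leaves and all their holonomy multipliers differ from $1$. The values $\lambda_i$ and $\infty$ are never hyperbolic. By Lemma 2.2, neither notion depends on $t$.

**4.1. Lemma.** *For every $n$ there is $\mu$ of type $n$ such that either $\mu$ is hyperbolic or all leaves of $\mathcal F_\mu$ are closed.*

*Proof.* On $\{t=0\}$ the function $n$ is either a positive multiple of some $x_i$, in which case $\mu=\lambda_i$ works, or a positive combination of two coordinates, say $x_1$ and $x_2$.

In the latter case, by (4), for each point $y$ there is exactly one $\lambda=\varphi(y)$ in $(\lambda_1,\lambda_2)$ whose leaf through $y$ passes through $y+\gamma$. By the implicit function theorem $\varphi$ is smooth, and its critical points are the points where this closed leaf has multiplier $1$. If $\varphi$ is constant, all leaves of $\mathcal F_\varphi$ are closed. Otherwise Sard's theorem gives a regular value in its range. □

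The function $\varphi$ is self-propelled in the sense of [KP]. Its existence shows that a point lies on a closed leaf for only one parameter of a given type.

Let $\mu$ be hyperbolic of type $n$, and orient $\gamma$ so that $\dot\alpha^\mu>0$ along the closed leaves. Number the closed leaves $\Lambda_k\subset\hat\Sigma_t$, $k\in\mathbb Z$, in the direction of growing $n$. Let $A_k=A_k(\mu,t)$ be the open annulus between $\Lambda_k$ and $\Lambda_{k+1}$. Its leaves spiral to both boundary components, and its leaf space $O_k$ is a circle.

By Sternberg's linearization theorem [S], on the universal cover of $A_{k-1}\cup\Lambda_k\cup A_k$ there is a smooth first integral $\zeta_k$ with $d\zeta_k\neq0$ and
$$
\zeta_k(y+\gamma)=m_k\,\zeta_k(y),\qquad 0<m_k\ne1 .
$$
It is unique up to a constant factor. We choose its sign on $A_k$ to be that of $\log m_k$. The function $\theta_k=\log|\zeta_k|/\log m_k$ identifies both $O_{k-1}$ and $O_k$ with $\mathbb R/\mathbb Z$.

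**4.2. Definition.** The *Mather invariants* of $\mathcal F_\mu$ are the circle diffeomorphisms $\theta_{k+1}\circ\theta_k^{-1}$ given by the two coordinates on $O_k$, see [Be, Y]. A datum, or any smooth function $q:\Sigma_0\to\mathbb R^2$, is *reflectionless* if for every hyperbolic $\mu$ all Mather invariants are rotations.

The maps $\pi^\mu$ identify all these objects at different times. So the Mather invariants are conserved.

**4.3. Proposition.** *The reflectionless data form a closed nowhere dense set.*

*Proof.* Hyperbolicity is an open condition, and the linearizing coordinates depend continuously on the holonomy. Hence the complement is open.

To prove its density, choose $\gamma$ on which none of $dx_1,dx_2,dx_3,df$ has zero period. The parameter $\mu$ of Lemma 4.1 is then different from $\lambda_i$ and $\infty$. Replacing $df$ along $\Sigma_0$ by $df+u\,dt$, with $u$ small, gives a new datum. It changes $\alpha^\mu$ to $\alpha^\mu+u\omega$, where $\omega=\sum_i\prod_{j\ne i}(\mu-\lambda_j)\,dx_i$. The coefficient of $\omega\wedge\alpha^\mu\wedge dt$ is
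$$
\pm\prod_i(\mu-\lambda_i)\cdot\bigl((\lambda_2-\lambda_3)f_{x_1}+(\lambda_3-\lambda_1)f_{x_2}+(\lambda_1-\lambda_2)f_{x_3}\bigr)\ne0 .
$$
Thus every foliation of $\Sigma_0$ close to $\mathcal F_\mu$ comes from a nearby datum.

If all leaves are closed, first perturb the foliation to a hyperbolic one. If its Mather invariants are rotations, perturb it again in a small flow box inside one annulus. This composes one invariant with a nontrivial diffeomorphism supported in a short arc, and the result is not a rotation. □

## 5. Reflection coefficients

The following construction is due to Buff, after an idea of Risler, see [G, §5]. Let $\mu$ be hyperbolic and put
$$
R_k=\{\zeta\in\mathbb C^*:\ \operatorname{Im}\zeta\ge0\}/(\zeta\sim m_k\zeta).
$$
The function $\zeta_k$ identifies $\partial R_k$ with $O_k\sqcup O_{k-1}$, and we denote the coordinate on $R_k$ by $\zeta_k$ too. With our choice of signs, $\partial R_k=O_k-O_{k-1}$ when the circles are oriented by $\theta_k$.

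Weld the annuli $R_k$ along the circles $O_k$. The result is a Riemann surface $S_\mu$, on which $\delta$ acts with quotient a torus. Hence there is a conformal isomorphism $Z_\mu:S_\mu\to\mathbb C^*$ sending the end $k\to-\infty$ to $0$. We normalize it by $Z_\mu=1$ at the leaf through a fixed point $y_0\in\hat\Sigma_0$ that is not on a closed leaf.

By (Q3), $Z_\mu(O_k)$ is a smooth Jordan curve around $0$. By (Q2), $Z_\mu$ depends continuously on $\mu$. We also regard $Z_\mu|_{O_k}$ as a function on $A_k$, constant on the leaves.

**5.1. Definition.** The *reflection coefficients* are
$$
r_{k,l}(\mu)=\oint_{O_k}Z_\mu^{\,l}\ d\log\Bigl|\frac{d\zeta_{k+1}}{d\zeta_k}\Bigr|,\qquad k\in\mathbb Z,\quad l=1,2,\dots
$$

They are continuous in $\mu$ and independent of $t$. Let $\mathcal K=\partial_{y_1}\partial_{y_2}h$. This is the Blaschke curvature of the 3-web formed on $\Sigma_t$ by $\mathcal F_{\lambda_1},\mathcal F_{\lambda_2},\mathcal F_\mu$.

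**5.2. Lemma.** *For every $t$, with a sign depending only on the orientation of the coordinates,*
$$
r_{k,l}(\mu)=\pm\int_{A_k(\mu,t)}Z_\mu^{\,l}\,\mathcal K\,dy_1dy_2 .
$$

*Proof.* The form $\beta_k=h_{y_1}dy_1+d\log|\partial_{y_1}\zeta_k|$ is smooth and single-valued on $A_{k-1}\cup\Lambda_k\cup A_k$. Since $\partial_{y_2}\zeta_k=e^h\partial_{y_1}\zeta_k$, it vanishes on the tangent field $\partial_{y_2}-e^h\partial_{y_1}$ of the leaves. Hence on $A_k$
$$
d(Z_\mu^l\beta_k)=d(Z_\mu^l\beta_{k+1})=-Z_\mu^l\,\mathcal K\,dy_1\wedge dy_2 .
$$
Cut $A_k$ along a closed transversal and apply Stokes' formula to the two parts, using $\beta_k$ and $\beta_{k+1}$ respectively. The integrals over curves converging in $C^1$ to the closed leaves tend to zero, because $Z_\mu$ is bounded and the forms vanish on these leaves. What remains is the integral of $Z_\mu^l(\beta_{k+1}-\beta_k)$ over the transversal, which is $r_{k,l}$. □

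**5.3. Proposition.** *If $r_{k,l}(\mu)=0$ for all $k$ and all $l\ge1$, then all Mather invariants of $\mathcal F_\mu$ are rotations.*

*Proof.* Identify $S_\mu$ with $\mathbb C^*$ by $Z=Z_\mu$. Let $\Phi_k$ map the interior of $O_k$ conformally onto the unit disc, with $\Phi_k(0)=0$. Real parts of polynomials are dense in the continuous real functions on a Jordan curve (Walsh's theorem). So the real measure $d\log|d\zeta_{k+1}/d\zeta_k|$ is a multiple of the harmonic measure of $O_k$ seen from $0$. In terms of the holomorphic forms $\varpi_k=d\log(d\zeta_k/dZ)$ on $R_k$, this reads
$$
\varpi_{k+1}=\varpi_k+b_k\,d\log\Phi_k\ \text{ along }O_k,\qquad b_k=\frac{\log(m_{k+1}/m_k)}{2\pi i}.
$$
Therefore $\varpi_0$ extends holomorphically to the punctured interior of $O_0$, by the formula $\varpi_j+\sum_{k=j}^{-1}b_k\,d\log\Phi_k$ on $R_j$, $j<0$. By $\delta$-periodicity, each term is bounded by $C|dZ/Z|$. The number of terms is $O(\log|1/Z|)$. Hence the extension has at most a simple pole at $0$.

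Put $z=\Phi_0$. The function $z\partial_z\log(z\partial_z\zeta_0)$ thus extends holomorphically to the unit disc. It is imaginary on the unit circle, where $\zeta_0$ is real, so it is constant. Since $\zeta_0$ is multiplied by $m_0$ after one turn, $\zeta_0=\mathrm{const}\cdot z^{\log m_0/2\pi i}$.

It follows that $O_{-1}$ is a circle $|z|=\mathrm{const}$, on which $\theta_0=\arg z/2\pi+\mathrm{const}$. In particular $\Phi_{-1}$ is proportional to $z$. The same argument for the index $-1$ gives $\theta_{-1}=\arg z/2\pi+\mathrm{const}$ on $O_{-1}$. So $\theta_0-\theta_{-1}$ is constant. The choice of the index $0$ was arbitrary. □

## 6. Complex values of the spectral parameter

Fix $n$. For $\lambda\in\mathbb H$ let $Z(\cdot,\lambda):\hat\Sigma_0\to\mathbb C^*$ be the isomorphism which is conformal for $\alpha^\lambda$, sends the end $n\to-\infty$ to $0$, and sends $y_0$ to $1$. It is holomorphic in $\lambda$ by (Q1), and
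$$
Z(y+\delta,\lambda)=\kappa(\lambda)Z(y,\lambda),\qquad|\kappa|>1 .
$$
For $\lambda$ in a compact subset of $\mathbb H$, periodicity gives
$$
\Bigl|\frac{\log|Z(y,\lambda)|}{\log|\kappa(\lambda)|}-n(y)\Bigr|\le C\qquad\text{for all }y\in\hat\Sigma_0. \tag{5}
$$
We need this estimate up to the real axis at the parameters of Lemma 4.1. It is unaffected by a change of $y_0$, or by replacing $n,\delta,Z$ with $-n,-\delta,1/Z$.

For analytic circle maps, convergence of the modulus to that of the welded torus is proved in [BG]. The next lemma is a smooth version which also controls the uniformizing map.

**6.1. Lemma.** *Let $J$ be a small closed interval around a hyperbolic parameter of type $n$. On the rectangle $\Pi=\{\mu+i\varepsilon:\mu\in J,\ 0<\varepsilon\le1\}$ we have (5) and $c\le\log|\kappa|\le C$. If $\mu\in J$ and $y_\varepsilon\to y\in A_k(\mu,0)$ as $\varepsilon\to0$, then $Z(y_\varepsilon,\mu+i\varepsilon)\to Z_\mu(y)$.*

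*Proof.* For small $\varepsilon$ we construct a $\delta$-equivariant homeomorphism $G_\varepsilon:\hat\Sigma_0\to S_\mu$. All choices are continuous in $\mu$, so the estimates are uniform on $J$.

Write $d\zeta_k=E\alpha^\mu$. On the lift of $\Lambda_k$, the form $E\dot\alpha^\mu$ has a unique primitive $\eta_k$ with $\eta_k(y+\gamma)=m_k\eta_k(y)$. It is positive by our choice of signs. Extend it to a neighbourhood with the same equivariance. For small $a>0$ the pair $(\zeta_k,\eta_k)$ identifies a neighbourhood $N_k$ of $\Lambda_k$ with the cone $\{|\zeta|\le a\eta,\ \eta>0\}$ modulo multiplication by $m_k$. Put
$$
G_\varepsilon=(\zeta_k+i\varepsilon\eta_k)\cos\vartheta\in R_k\quad\text{on }N_k,\qquad\tan\vartheta=\varepsilon/a .
$$
On $\partial N_k$ this equals $\zeta_ke^{\pm i\vartheta}$, where $\pm$ is the sign of $\zeta_k$.

The region between two consecutive cones is a closed annulus foliated by arcs. Cut it into two collars along a closed transversal. On a collar adjacent to $N_k$ put $G_\varepsilon=\zeta_ke^{\pm i\vartheta\sigma}$, where $\sigma$ is a coordinate along the arcs, equal to $1$ on $\partial N_k$ and to $0$ on the transversal. The two definitions agree on the transversal, by the definition of the welding.

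On each piece, the conformal structures of $G_\varepsilon$ and of $\alpha^{\mu+i\varepsilon}$ are uniformly equivalent to $(\alpha^\mu)^2+\varepsilon^2(\dot\alpha^\mu)^2$. So $G_\varepsilon$ is $K$-quasiconformal with $K$ independent of $\varepsilon$. More precisely, on a fundamental domain of $N_k$,
$$
E\alpha^{\mu+i\varepsilon}=(1+O(\varepsilon))\,d\zeta_k+i\varepsilon\,(b+O(\varepsilon))\,d\eta_k,\qquad b>0,\quad b|_{\Lambda_k}=1 .
$$
The preimage of a compact subset of the interior of $R_k$ lies within $O(\varepsilon)$ of $\Lambda_k$. Hence the $K$-quasiconformal maps
$$
Z(\cdot,\mu+i\varepsilon)\circ G_\varepsilon^{-1}\circ Z_\mu^{-1}:\ \mathbb C^*\to\mathbb C^*
$$
have Beltrami coefficients tending to $0$ almost everywhere. Also $G_\varepsilon(y_\varepsilon)$ tends to the point of $O_k$ representing the leaf of $y$, and the same holds for $y_0$. By (Q2) these maps lie in a compact family and converge to the identity.

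This proves the last assertion. The bounds follow from compactness, since $Z_\mu\circ G_\varepsilon$ sends a fundamental domain of $\delta$ into a fixed compact subset of $\mathbb C^*$. □

**6.2. Lemma.** *Let $\mu$ be of type $n$, with all leaves of $\mathcal F_\mu$ closed. In a small disc in $\mathbb H$ tangent to the real axis at $\mu$ we have (5) and $\log|\kappa(\lambda)|\ge c\operatorname{Im}\lambda/|\lambda-\mu|^2$.*

*Proof.* Take a first integral $s$ with $s(y+\delta)=s(y)+1$ and $ds=E\alpha^\mu$, $E>0$. After reparametrizing $s$, the period of $E\dot\alpha^\mu$ is the same on all leaves. Integrating this form along the leaves from a $\delta$-invariant transversal gives a function $\eta$ with $\Gamma$-invariant differential.

For $\nu=\lambda-\mu$ the form $\alpha^\lambda$ is proportional to $ds+(\nu+O(|\nu|^2))\,d\eta$. In a small tangent disc the ratio $|\nu|^2/\operatorname{Im}\nu$ is small. So this structure is uniformly quasiconformal to the flat structure $ds+\nu\,d\eta$. For the flat structure, $\log|Z|$ is a constant multiple of $(s-s(y_0))\operatorname{Im}\nu/|\nu|^2$. Now apply the distortion estimate of (Q2) to the comparison map and to its inverse. □

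## 7. Growth theorem

Extend $Z$ to all times by $Z(x,\lambda)=Z(\pi^\lambda x,\lambda)$. By Lemma 2.2 it is holomorphic in $\lambda$ and conformal on each $\hat\Sigma_t$. By Lemma 6.1, $Z(x,\mu+i0)=Z_\mu(x)$ for all $\mu\in J$ other than $\varphi(x)$.

**7.1. Proposition.** *Fix $k$ and $l\ge1$. Let $J$ be a sufficiently small interval around a hyperbolic parameter $\mu_+$, and put $\mathcal A_t=\bigcup_{\mu\in J}A_k(\mu,t)$. For $t>0$ the area of $\mathcal A_t$ is bounded, and for every $x\in\mathcal A_t$ and every interval $I\subset J$,*
$$
\Bigl|\int_IZ_\mu(x)^l\,d\mu\Bigr|\le\frac Ct .
$$

*Proof.* Let $\mu_+$ have type $n$, and let $x\in\hat\Sigma_t$. We first compare the points $\pi^\lambda x$. For real $\mu$, project the trajectory of $Y^\lambda$ ending at $x$ to $\hat\Sigma_0$ by $\pi^\mu$. This gives a curve from $\pi^\lambda x$ to $\pi^\mu x$, on which $\alpha^\mu\ge0$ by (2) and Lemma 2.2. It cannot cross a closed leaf of $\mathcal F_\mu$ in the negative direction. Hence, for all $\lambda\in\overline{\mathbb H}$,
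$$
\pm\bigl(n(\pi^\lambda x)-n(\pi^\mu x)\bigr)\le C\qquad\text{if }\mu\text{ has type }\pm n. \tag{6}
$$

Choose $\mu_-$ of type $-n$ by Lemma 4.1, and put $n_\pm(x)=n(\pi^{\mu_\pm}x)$. By (6), replacing $\mu_\pm$ with another parameter of the same type changes $n_\pm$ by a bounded amount. The maps $\pi^{\mu_\pm}$ commute with $\delta$ and send closed leaves to closed leaves. So the functions $n-n_\pm$ have bounded oscillation on $\hat\Sigma_t$. Lemma 2.3 and (6) now give
$$
ct\le(n-n_-)(x')-(n-n_+)(x'')+C\le n_+(x)-n_-(x)+C' .
$$
For $x\in\mathcal A_t$ we have $|n_+(x)|\le C$. This bounds the area of $\mathcal A_t$, and it gives
$$
n(\pi^\lambda x)\le C\ \ (\lambda\in\overline{\mathbb H}),\qquad n(\pi^\mu x)\le C-ct\ \ (\mu\text{ of type }-n). \tag{7}
$$

Let $\Pi$ be the rectangle of Lemma 6.1 at $\mu_+$. Let $\Pi_-$ be the rectangle of Lemma 6.1 or the disc of Lemma 6.2 at $\mu_-$. Join their interiors by a connected, relatively compact open subset of $\mathbb H$. We obtain a domain $U$ on which (5) holds. By (5) and (7), for a large constant $C_1$ the harmonic function
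$$
u(\lambda)=C_1\log|\kappa(\lambda)|-\log|Z(x,\lambda)|
$$
is positive on $U$, and $\liminf u/\log|\kappa|\ge ct$ at the real boundary points of $\Pi_-$.

It follows that $u\ge ct$ at the centre of $\Pi_-$. For a rectangle this is the minimum principle, since $\log|\kappa|\ge c$. For a disc, Lemma 6.2 gives $\liminf_{\varepsilon\to0}\varepsilon\,u(\mu_-+i\varepsilon)\ge ct$, and Harnack's inequality applies. By Harnack's inequality again, $u\ge ct$ on any fixed compact subset of $U$.

Shrink $J$, and choose $\varepsilon_0$ so that the discs of radius $\varepsilon_0$ tangent to the real axis at points of $J$ lie in $\Pi$. Harnack's inequality in these discs gives $u(\mu+i\varepsilon)\ge ct\varepsilon$. Since $\kappa$ is bounded on $\Pi$,
$$
|Z(x,\mu+i\varepsilon)|\le Ce^{-ct\varepsilon},\qquad\mu\in J,\quad0<\varepsilon\le\varepsilon_0 .
$$
By Cauchy's theorem, replace $I$ with the other three sides of the rectangle of height $\varepsilon_0$ over it. The vertical sides contribute $O(1/t)$, and the top contributes $O(e^{-ct\varepsilon_0})$. □

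**7.2. Theorem.** *If a Cauchy datum is not reflectionless, then for every $s\ge2$ there is $c>0$ such that*
$$
\|q(t)\|_{H^s(\Sigma_t)}\ge c\,|t|^{s/2}\qquad\text{for all sufficiently large }|t| .
$$
*In particular, this holds for an open dense set of data.*

*Proof.* The symmetry $f(x)\mapsto-f(-x)$ preserves the hypothesis, so let $t>0$. By Proposition 5.3, some $r_{k,l}$ is nonzero at some hyperbolic parameter. Choose an interval $J$ around it, as in Proposition 7.1, with $\int_Jr_{k,l}\,d\mu\ne0$. By Lemma 5.2 and Fubini's theorem,
$$
\int_Jr_{k,l}(\mu)\,d\mu=\pm\int_{\mathcal A_t}\Bigl(\int_{I(x)}Z_\mu(x)^l\,\mathcal K(x,\mu)\,d\mu\Bigr)dy_1dy_2 ,
$$
where $I(x)=\{\mu\in J:x\in A_k(\mu,t)\}$. This set is a union of components of $J\setminus\{\varphi(x)\}$, hence of at most two intervals. Integrating by parts and using Proposition 7.1, we bound the inner integral by $Ct^{-1}\max_J(|\mathcal K|+|\dot{\mathcal K}|)$.

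By (4), $h=F(q_2+a(\mu))-F(q_1+b(\mu))$, where $F(v)=\log(1+e^v)$ and $a,b$ are smooth on $J$. All derivatives of $F$ are bounded. Therefore $|\mathcal K|+|\dot{\mathcal K}|\le C(|\nabla^2q|+|\nabla q|^2)$, whatever the size of $q$. Thus
$$
ct\le\int_{\Sigma_t}\bigl(|\nabla^2q|+|\nabla q|^2\bigr)\le C\,\|q\|_{H^2}\bigl(1+\|q\|_{L^2}\bigr).
$$
Lemma 2.3 gives the case $s=2$. The general case follows from $\|q\|_{H^2}\le\|q\|_{L^2}^{1-2/s}\|q\|_{H^s}^{2/s}$. The last statement is Proposition 4.3. □

**7.3. Remark.** A positive function $p$ on a flat torus satisfies $|\nabla p|^2\le2p\max|\nabla^2p|$. So in terms of $f$ the theorem gives $\max_{\Sigma_t}|\partial^3f|\ge c|t|\min_{i,\Sigma_t}|f_{x_i}|$. By Poincaré recurrence, it also shows that every invariant probability measure on smooth data is carried by the reflectionless ones.

The next theorem assumes no bound on the derivatives of $q(t)$.

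**7.4. Theorem.** *Consider any periodic solution. Suppose that $|t_j|\to\infty$ and that translates of $q(t_j)$ converge uniformly to a smooth function $q^*$. Then $q^*$ is reflectionless.*

*Proof.* We may assume $t_j\to+\infty$. Objects attached to $q^*$ are marked with a star. Let $\mu_0$ be hyperbolic for $q^*$, of type $n$.

The translates of the functions $\varphi$ on $\Sigma_{t_j}$ converge uniformly to $\varphi^*$, by continuous dependence of the leaves of (4) and monotonicity in $\lambda$. Their range does not depend on $j$, so it contains a neighbourhood of $\mu_0$. By Sard's theorem and continuity of the Mather invariants, it suffices to treat those $\mu_0$ which are also hyperbolic for the solution.

Take two points $y,y'$ in one annulus of $q^*$ at $\mu_0$, and join them by an arc in it. For a small closed interval $J$ around $\mu_0$, the function $\varphi^*$ omits $J$ on this arc. Hence, for large $j$, the corresponding points $x_j,x_j'\in\hat\Sigma_{t_j}$ lie in one annulus $A_k(\mu,t_j)$ for all $\mu\in J$. After shifting both by a multiple of $\delta$ and passing to a subsequence, $k$ is independent of $j$. Consider the harmonic functions
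$$
v_j(\lambda)=\log\bigl|Z(x_j,\lambda)/Z(x'_j,\lambda)\bigr| .
$$

Their boundary values on $J$ are uniformly bounded and tend weakly to $0$. Indeed, on the curves $Z_\mu(O_k)$ the function $\log|Z|$ is approximated, locally uniformly in $\mu$, by real parts of polynomials in $Z$. The constant terms cancel in $v_j$, and Proposition 7.1 applies to the other terms.

On the other hand, by (Q2), $v_j$ converges in $\mathbb H$ to $v^*=\log|Z^*(y,\cdot)/Z^*(y',\cdot)|$. Since the $q(t_j)$ are uniformly bounded, the structures $\alpha^{\mu+i\varepsilon}$ are $C/\varepsilon$-quasiconformal to the flat one. So $|v_j(\mu+i\varepsilon)|\le C/\varepsilon$, again by (Q2).

For a test function $\chi$ on $J$ put $g_j(\varepsilon)=\int\chi(\mu)\,v_j(\mu+i\varepsilon)\,d\mu$. Then $g_j''=-\int\chi''v_j=O(1/\varepsilon)$, so the $g_j$ are equicontinuous up to $\varepsilon=0$. Consequently the boundary values of $v^*$ vanish on $J$.

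By Lemma 6.1 this means $|Z^*_{\mu_0}(y)|=|Z^*_{\mu_0}(y')|$. Thus all welding curves of $q^*$ at $\mu_0$ are circles centred at $0$, and the annuli between them are round. On each circle both coordinates $\theta$ equal $\arg Z^*/2\pi$ up to constants. □

## 8. Examples

The following solutions show that the reflectionless set is large. Locally they are multiphase solutions of the kind known from linearly degenerate hydrodynamic reductions [F, MAS].

**8.1. Example.** Let $\varphi_1,\dots,\varphi_N$ be smooth, 1-periodic and nearly constant. Let $\nu_j\ne0$ and $e_j$ be real constants, with $e_j$ close to $\varphi_j$. Assume that the ranges of the $\varphi_j$, the points $e_j$ and the points $\lambda_i$ are disjoint. On $\mathbb R^{3+N}$ put
$$
w(\lambda)=a_0+a_1\lambda+a_2\lambda^2+\sum_j\nu_j\int_0^{s_j}\frac{ds}{\lambda-\varphi_j(s)} .
$$
The functions $x_i=w(\lambda_i)$ and $w(e_j)$ are linear coordinates when the $\varphi_j$ are constant. They remain global coordinates under small perturbation. On the 3-manifold $w(e_1)=\dots=w(e_N)=0$ we have
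$$
dw(\lambda)=\prod_j\frac{\lambda-e_j}{\lambda-\varphi_j(s_j)}\cdot\alpha^\lambda ,
$$
where $\alpha^\lambda$ is quadratic in $\lambda$ with leading coefficient $da_2$. So $f=a_2$ solves (1), with
$$
p_i=\prod_j\frac{\lambda_i-\varphi_j(s_j)}{\lambda_i-e_j}>0 .
$$
Shifts of the $a_i$ and integer shifts of the $s_j$ act on the coordinates $w(\lambda_i),w(e_j)$ by translations, with quotient an $N$-torus. Hence $p$ is a smooth quasi-periodic function of $x$. It is $\Gamma$-periodic if its $N$ frequency covectors are integral on $\Gamma$.

For constant $\varphi_j$ the $j$-th covector is a nonzero multiple of $\alpha^{\varphi_j}/\nu_j$. If the differences $e_j-\varphi_j$ are small and fixed, the restrictions of these covectors to $\{t=0\}$ depend locally diffeomorphically on the $2N$ constants $\varphi_j,\nu_j$. Choose the $\varphi_j$ to make their directions rational, and then the $\nu_j$ to make them integral. By the implicit function theorem, integrality can be restored after any small perturbation of the functions $\varphi_j$, by adjusting these constants.

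Thus every torus carries quasi-periodic solutions depending on $N$ arbitrary functions, for each $N$. They are reflectionless by Theorem 7.2. By Proposition 4.3, the datum of each of them is a limit of data whose solutions grow at least linearly in both directions of time.

## 9. Appendix: Quasiconformal maps and welding

We recall the classical facts used above.

**(Q1)** [AB, ES] A smooth complex structure on a torus, or one on the plane which is constant outside a compact set, is uniformized by a smooth diffeomorphism. The normalized uniformizing map depends smoothly on parameters. It depends on them holomorphically if the Beltrami coefficient does.

**(Q2)** [LV] A piecewise smooth homeomorphism with bounded dilatation is quasiconformal. The $K$-quasiconformal homeomorphisms of $\mathbb C$ fixing $0$ and $1$ form a compact family. If their Beltrami coefficients converge almost everywhere, the maps converge locally uniformly to the map with the limit coefficient.

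A $K$-quasiconformal homeomorphism $g$ of $\mathbb C$ with $g(0)=0$ changes moduli of annuli by a factor of at most $K$. On circles centred at $0$, the function $\log|g|$ oscillates by at most $\pi K$. Hence
$$
\bigl|\log|g(z)/g(z')|\bigr|\le K\bigl|\log|z/z'|\bigr|+2\pi K .
$$

**(Q3)** [LV, LP] Gluing bordered Riemann surfaces by smooth diffeomorphisms of their boundary circles, compatibly with orientation, gives a Riemann surface. Conformal coordinates on it are smooth, with nonzero derivative, up to the seams from either side. For two discs, the normalized uniformizing map depends smoothly on any parameters on which the gluing map depends smoothly.
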